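\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tM}{\widetilde M}
\newcommand{\tB}{\widetilde B}
\newcommand{\sat}{\overline{\mathcal A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Unfoldings of mixed trTLEP-structures\\ without the generation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
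\maketitle

\begin{abstract}
We prove an unfolding theorem for arbitrary mixed trTLEP-structures: the unfoldings which preserve the degree of the spectral cover are all induced from one unfolding over a germ of a complex space. In particular, a versal unfolding exists as soon as the generation condition holds at a general point. This condition is also necessary for generically semisimple structures and for restrictions of mixed Frobenius manifolds. An example shows that neither smoothness of the base nor uniqueness of the inducing maps can be required. We also obtain universal unfoldings without a cyclic vector, and a construction theorem for mixed Frobenius manifolds which asks for generation only on a quotient.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Construction theorems and the generation condition}

A construction theorem recovers a Frobenius manifold from a meromorphic connection over a smaller base. Hertling and Manin \cite{HM} proved such a theorem by extending Malgrange's universal deformation \cite{Mal} to bases of positive dimension. There are a logarithmic version by Reichelt \cite{R} and a global version by Coates and Iritani \cite{CI}. Shamoto \cite{Sh} proved a version for the mixed Frobenius manifolds of Konishi and Minabe \cite{KM}.

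Let $\cT=(\mathcal H,\nabla,W,P)$ be a mixed trTLEP-structure on a germ $(M,0)$ of a complex manifold, and put $\cO:=\cO_{M,0}$. The bundle $K:=\mathcal H|_{\lambda=0}$ carries a flat connection $\nabla^{\rm r}$, a Higgs field $\mathcal C$, and endomorphisms $\mathcal U,\mathcal V$ (see \S\ref{matrix}). Let $\cA\subset\End K$ be the commutative unital $\cO$-algebra generated by $\mathcal U$ and the $\mathcal C_\xi$ $(\xi\in\Theta_{M,0})$. For a $\nabla^{\rm r}$-flat section $\zeta$, one considers the following conditions.
\begin{description}
\item[(IC)] The map $\xi\mapsto\mathcal C_\xi\zeta$ is injective on $T_0M$.
\item[(GC)] $\cA\zeta=K$.
\item[(EC)$_d$] $\mathcal V\zeta=\frac d2\zeta$.
\end{description}
By \cite[Theorem 2.27, Corollary 2.28]{Sh}, (IC) and (GC) give a universal unfolding, and its base is a mixed Frobenius manifold of charge $d$ if (EC)$_d$ also holds.

All these existence theorems assume (GC) at the base point. Hinault, Li, Yu, Zhang and Zhang \cite{HLYZZ} work formally over an integral domain. They prove uniqueness of maximal unfoldings when generation holds over its fraction field, but their existence statement still assumes (GC). Without (GC), there are results of Hertling \cite{H} in rank two, and of Sabbah \cite{Sab} and Cotti \cite{Cot} when $M$ is a point and $\mathcal U$ is diagonalizable. Cotti shows that versal deformations need not exist, and studies universality relative to a class of deformations. We adopt this relative point of view.

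\subsection{The unfolding theorem}

We call $\rk\cA$ the \emph{spectral degree} of $\cT$. An unfolding over a manifold is called \emph{tight} if it has the same spectral degree as $\cT$.

Let $\cZ\supset\cA$ be the module of endomorphisms of $K$ which commute with $\cA$, preserve $W$, and are self-adjoint on $\Gr^WK$. It parametrizes the first order unfoldings. We call an unfolding \emph{versal} if it induces all unfoldings over manifolds and all first order unfoldings. The word \emph{universal} keeps its meaning from \cite{Sh}: terminal among unfoldings over manifolds.

\begin{theorem}[Theorem \ref{main}, Theorem \ref{smooth}]\label{intro1}
Let $\cT$ be any mixed {\rm trTLEP}-structure on $(M,0)$.
\begin{enumerate}
\item[$1.$] There is an unfolding over a germ of a complex space which induces an unfolding over a manifold if and only if the latter is tight.
\item[$2.$] If $\rk\cA=\rk\cZ$, then $\cT$ has a versal unfolding.
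\item[$3.$] If $\cA=\cZ$, then $\cT$ has a versal unfolding with smooth base. It has a universal unfolding if and only if $\mathcal C:\Theta_{M,0}\to\cA$ is injective with free cokernel.
\end{enumerate}
\end{theorem}

Condition (GC) implies $\cA=\cZ\simeq K$, so part 3 contains Shamoto's unfolding theorem. It also covers structures which have no cyclic vector at any point (Example \ref{noncyclic}).

We say that $\zeta$ satisfies \emph{generic} (GC) if $\rk\cA\zeta=\rk K$. This means that (GC) holds at one point of a small connected representative of $M$, so it may fail along a divisor through $0$. For a large class of structures this is the exact condition.

\begin{theorem}[Theorem \ref{criterion}]\label{intro2}
Generic {\rm (GC)} implies that $\cT$ has a versal unfolding. Conversely, if $\cT$ has a versal unfolding and $\rk\cZ\zeta=\rk K$, then $\zeta$ satisfies generic {\rm (GC)}.
\end{theorem}

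A section $\zeta$ with $\rk\cZ\zeta=\rk K$ exists for every generically semisimple structure and for every restriction of a mixed Frobenius manifold.

\subsection{Construction theorem for mixed Frobenius manifolds}

Suppose that $\zeta$ satisfies (IC) and (EC)$_d$. A \emph{mixed Frobenius extension} of $(\cT,\zeta)$ consists of a mixed Frobenius structure $\mathscr F$ of charge $d$ on a germ $(\tM,0)\supset(M,0)$ and an isomorphism $\cT\simeq\cT(\mathscr F)|_M$ which sends $\zeta$ to the unit. Here $\cT(\mathscr F)$ is the associated mixed trTLEP-structure. We write $\mathcal I$ for the filtration of $\mathscr F$.

\begin{theorem}[Theorem \ref{quotient}]\label{intro3}
Suppose moreover that the image of $\zeta$ satisfies {\rm (GC)} in $\cT/W_k$. A mixed Frobenius extension with $\mathcal I_k\circ\mathcal I_k=0$ exists if and only if each element of $\cA$ which vanishes on $K/W_k$ also vanishes on $W_k$. It is unique up to isomorphism.
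\end{theorem}

Shamoto's construction theorem is the case $W_k=0$. We also show that a mixed Frobenius extension is versal exactly when generic (GC) holds, and identify the obstruction to its existence in that case (Theorem \ref{frob}).

\subsection{Sharpness and method}

One would hope that Shamoto's theorem remains true with generic (GC) in place of (GC). It does not. In \S\ref{sharp} we give a structure of rank four which satisfies (IC), (EC)$_4$ and generic (GC), but has no versal unfolding with smooth base. It has no unfolding with unique inducing maps even if singular bases are allowed.

Two questions are left open. We do not decide when a versal unfolding exists if $\cZ$ is commutative and $\rk\cA<\rk\cZ$. We also give no bound on the number of coefficients to be checked in Theorem \ref{frob}.

The matrix potential and the use of the Cauchy--Kovalevski theorem come from \cite{HM}, especially Remark 2.10 there, which is credited to Sabbah. The flows in \S\ref{flows} are a matrix form of the flows generated by differential operators in \cite{I,Giv}. The device of treating a Weierstrass polynomial as an unknown is taken from Drinfeld's proof \cite{D} of the Grinberg--Kazhdan theorem. In that theorem a variety receiving all the deformations is given in advance. Here there is none, and Lemma \ref{tube} takes the place of its equations.

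\section{Unfolding theorem for mixed trTLEP-structures}

This section proves Theorem \ref{intro1}. We fix coordinates $t=(t_1,\dots,t_m)$ on $M$ and put $\partial_i:=\partial/\partial t_i$. Representatives of germs are small and connected.

\subsection{Unfoldings as matrix valued maps}\label{matrix}

We recall the data from \cite[\S2.1]{Sh}. The bundle $\mathcal H$ on $\mathbb P^1_\lambda\times M$ is the pull-back of $K$, and its flat connection has the form
\begin{equation}\label{nabla}
\nabla=\nabla^{\rm r}+\frac1\lambda\mathcal C+\Big(\frac1\lambda\mathcal U-\mathcal V\Big)\frac{d\lambda}\lambda .
\end{equation}
The filtration $W$ is flat and is pulled back from $K$. Each $\Gr^W_k\mathcal H$ has a flat, non-degenerate, $(-1)^k$-symmetric pairing $P_k$ between the fibres at $\lambda$ and $-\lambda$, with values in $\lambda^{-k}\cO_{\mathbb P^1\times M}$.

Let $H$ be the space of $\nabla^{\rm r}$-flat sections, so that $K=H\otimes\cO$. In this trivialization $W$, $V:=\mathcal V$ and the symmetric forms $g_k:=\lambda^kP_k$ are constant. Put
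\[
\fs:=\{X\in\End H\mid X\text{ preserves }W\text{ and is $g_k$-self-adjoint on each }\Gr^W_kH\}.
\]
Flatness of $W$ and $P$ means that $\mathcal C$ and $\mathcal U$ take values in $\fs$, that $V$ preserves $W$, and that $V+V^*=k$ on $\Gr_k^WH$. Hence the operator
\[
D_0X:=[X,V]-X
\]
preserves $\fs$. Flatness of $\nabla$ means that $\mathcal C=dB$ and $\mathcal U=U_0+D_0B$, where $U_0:=\mathcal U(0)$ and the map $B:(M,0)\to(\fs,0)$ satisfies
\begin{equation}\label{int}
dB\wedge dB=0,\qquad [U_0+D_0B,dB]=0 .
\end{equation}

A holomorphic map from a complex space $X$ to $\fs$ is called \emph{integrable} if it satisfies \eqref{int} in $\End H\otimes\Omega_X^\bullet$, where $\Omega^\bullet_X$ denotes K\"ahler differentials. Formula \eqref{nabla} then defines a flat connection over $\mathbb P^1\times X$ for which $W$ and $P$ are flat.

\begin{definition}
An {\bf unfolding} of $\cT$ is a closed embedding $\iota:(M,0)\to(\tM,0)$ into a germ of a complex space, together with an integrable map $\tB:\tM\to\fs$ such that $\tB\circ\iota=B$. It is {\bf smooth} if $\tM$ is smooth. It {\bf induces} an unfolding $(M',\iota',B')$ via $\varphi:M'\to\tM$ if $\varphi\circ\iota'=\iota$ and $\tB\circ\varphi=B'$.
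\end{definition}

Isomorphisms of mixed trTLEP-structures are constant in the above trivializations. Thus the smooth unfoldings and the maps $\varphi$ form a category equivalent to the category $\mathfrak{Unf}_\cT$ of \cite{Sh}. Each smooth unfolding can be written as a map $B'(t,p)$ on $(M\times\C^l,0)$ with $B'(t,0)=B(t)$.

For any $\fs$-valued map $B'$ depending on $t$ and on parameters, put
\[
c(B')=(c_0,\dots,c_m):=(U_0+D_0B',\partial_1B',\dots,\partial_mB').
\]
Let $y$ be one of the parameters and $Z:=\partial_yB'$. The Leibniz rule gives, for $i,j\ge1$,
\begin{equation}\label{var}
\begin{aligned}
\partial_y[c_i,c_j]&=\partial_i[Z,c_j]-\partial_j[Z,c_i],\\
\partial_y[c_0,c_j]&=(D_0-1)[Z,c_j]-\partial_j[Z,c_0].
\end{aligned}
\end{equation}
A \emph{first order unfolding} is an unfolding $B+\epsilon Z$ on $M\times\operatorname{Spec}\C[\epsilon]/(\epsilon^2)$. The $d\epsilon$-components of \eqref{int} say that $Z$ commutes with the $c_i(B)$. The other components then vanish by \eqref{var}. So first order unfoldings correspond to the elements of
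\[
\cZ=\{Z\in\fs\otimes\cO\mid [Z,c_i(B)]=0\ \ (0\le i\le m)\}.
\]

\subsection{Statements of the unfolding theorems}

Put $n:=\rk\cA$, and let
\[
\sat:=\{Z\in\fs\otimes\cO\mid hZ\in\cA\text{ for some non-zero }h\in\cO\}.
\]
Then $\cA\subset\sat\subset\cZ$.

\begin{definition}
A smooth unfolding is {\bf tight} if its spectral degree is $n$. A first order unfolding $B+\epsilon Z$ is {\bf tight} if $Z\in\sat$.
\end{definition}

\begin{remark}\label{semi}
The number $n$ is the maximum over $t$ of the dimension of the algebra generated by the $c_i(B)(t)$. Similarly, $\rk\cZ$ is the minimum of the dimension of its centralizer in $\fs$. The corresponding modules of a smooth unfolding therefore satisfy
\[
n\le\rk\widetilde\cA\le\rk\widetilde\cZ\le\rk\cZ .
\]
If $\rk\cZ=n$, then $\sat=\cZ$, and all smooth and first order unfoldings are tight. In any case, a smooth unfolding induced by a tight smooth one is tight.
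\end{remark}

\begin{theorem}[Unfolding theorem]\label{main}
Every mixed {\rm trTLEP}-structure on $(M,0)$ has an unfolding which induces a smooth or first order unfolding if and only if the latter is tight. If $\rk\cA=\rk\cZ$, this unfolding is versal.
\end{theorem}

\begin{theorem}\label{smooth}
Assume that $\cA=\sat$. Then the unfolding in Theorem $\ref{main}$ can be chosen smooth. The category of tight smooth unfoldings has a terminal object if and only if $\mathcal C:\Theta_{M,0}\to\cA$ is injective with free cokernel. If $\cA=\cZ$, this category is $\mathfrak{Unf}_\cT$.
\end{theorem}

The last sentence of each theorem follows from Remark \ref{semi}.

\begin{example}\label{noncyclic}
Let $H=\C^a\oplus\C^b$, with summands of weights $2$ and $0$. Let $V$ act on them by $1$ and $0$, and let $U_0=0$. The inclusion $\Hom(\C^a,\C^b)\to\fs$ is integrable. Its algebra $\C\oplus\Hom(\C^a,\C^b)$ is its own centralizer in $\End H$.

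Take the exterior tensor product with any structure of rank $r$ which satisfies (IC) and (GC). The centralizer of a tensor product of algebras is the tensor product of the centralizers, so $\cA=\cZ$. Theorem \ref{smooth} gives a universal unfolding of dimension $r(1+ab)$. For $a,b\ge2$ this exceeds the rank $r(a+b)$, and (GC) fails for every vector at every point.
\end{example}

\subsection{Proofs of the unfolding theorems}

\subsubsection{Flows preserve the spectral degree}\label{flows}

A \emph{symmetric word} is an expression $\frac12(x_{i_1}\cdots x_{i_k}+x_{i_k}\cdots x_{i_1})$, with $k\ge0$, in non-commuting variables $x_0,\dots,x_m$. It defines a polynomial map $\fs^{m+1}\to\fs$. The values of the symmetric words at $c(B)$ span $\cA$ over $\cO$.

\begin{lemma}\label{flow}
Let $Q(t,x)$ be an $\cO$-linear combination of symmetric words. The solution of
\[
\partial_y\tB=Q(t,c(\tB)),\qquad \tB|_{y=0}=B,
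\]
given by the Cauchy--Kovalevski theorem, is a tight unfolding.
\end{lemma}

\begin{proof}
Write $c=c(\tB)$ and $Z=\partial_y\tB$. Each $[Z,c_j]$ lies in the two-sided ideal generated by the commutators of the $c_i$. These commutators vanish at $y=0$. If they are divisible by $y^k$, so are their $y$-derivatives by \eqref{var}, and hence they are divisible by $y^{k+1}$. Thus they vanish, and $\tB$ is integrable.

Put $\cO':=\cO_{M\times\C,0}$ and $\mathcal E:=\End H\otimes\cO'$. The algebra $\cA'\subset\mathcal E$ of the unfolding is generated over $\cO'$ by $c_0,\dots,c_m$. Let $Q'(w_0,\dots,w_m)$ be the derivative of $Q(t,\cdot)$ at $c$ in the direction $w\in\mathcal E^{m+1}$. It is a sum of terms $aw_ib$ with $a,b\in\cA'$. Define an operator on $\mathcal E$ by
\[
LY:=\partial_yY-Q'([Y,V],\partial_1Y,\dots,\partial_mY).
\]
Since $\cA'$ is commutative, $L(Y_1Y_2)=(LY_1)Y_2+Y_1(LY_2)$ for $Y_1,Y_2\in\cA'$. Clearly $L\cO'\subset\cA'$. Using $\partial_jc_0=D_0c_j$ and $[Z,V]=Q'([c_0,V],\dots,[c_m,V])$, we find
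\begin{align*}
Lc_j&=(\partial_jQ)(t,c)-Q'(c_j,0,\dots,0)\qquad(j\ge1),\\
Lc_0&=-Z+Q'(0,c_1,\dots,c_m),
\end{align*}
where $\partial_jQ$ is obtained by differentiating the coefficients. Hence $L\cA'\subset\cA'$. Moreover $[L,y]=1$.

Let $\mathcal N$ be the $y$-power torsion submodule of $\mathcal E/\cA'$. It is finitely generated, and it is stable under $L$ because $[L,y]=1$. If $y^j\mathcal N=0$ with $j\ge1$, then $jy^{j-1}\mathcal N=[L,y^j]\mathcal N=0$. Therefore $\mathcal N=0$, and $\cA'/y\cA'\simeq\cA$. The torsion free module $\cA'$ becomes free after localization at $(y)$. So $\rk\cA'=\rk\cA$.
\end{proof}

Let $Z_1,\dots,Z_l\in\cA$. Applying the lemma $l$ times, each time over the enlarged base, gives a tight unfolding on $M\times\C^l$ with $\partial_{y_a}\tB|_{y=0}=Z_a$. We call it a \emph{flow unfolding} for $Z_1,\dots,Z_l$.

\subsubsection{Comparison of tight unfoldings}\label{comparison}

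Choose symmetric words $Q_1,\dots,Q_n$ whose values at $c(B)$ are linearly independent over $\cO$. Choose a linear map $\pi:\fs\to\C^n$ which is injective on $\cA$. For $c\in\fs^{m+1}$, let $\Gamma(c)$ be the matrix with columns $\pi Q_j(c)$, and put
\[
F(c):=\det\Gamma(c),\qquad
G(c)v:=\sum_{j=1}^n\big(\operatorname{adj}\Gamma(c)\,v\big)_j\,Q_j(c)\qquad(v\in\C^n).
\]
These are polynomial in $c$, and $f:=F(c(B))\in\cO$ is non-zero. By Cramer's rule, $F(c)X=G(c)\pi X$ for every $X$ in the span of the $Q_j(c)$. In particular,
\begin{equation}\label{satur}
\sat=\{Z\in\fs\otimes\cO\mid fZ=G(c(B))\pi Z\}.
\end{equation}

Let $B'(t,p)$ be a tight smooth unfolding. At a point where $F(c(B'))\ne0$, the $Q_j(c(B'))$ form a basis of its algebra. This algebra contains $\partial_{p_a}B'$. By continuity we have everywhere
\begin{equation}\label{key}
F(c(B'))\,\partial_{p_a}B'=G(c(B'))\,\partial_{p_a}\pi B'.
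\end{equation}
This equation and the next lemma apply to the germs at any point of a representative of $M$.

\begin{lemma}\label{compare}
Let $B'$ and $B''$ be unfoldings on $M\times\C^l$ such that
\[
B'-B''\equiv\sum_{|\alpha|=j}Z_\alpha p^\alpha\mod(p)^{j+1},\qquad j\ge1 .
\]
Then $Z_\alpha\in\cZ$. If both are tight, then $Z_\alpha\in\sat$. Two tight unfoldings with $\pi B'=\pi B''$ are equal.
\end{lemma}

\begin{proof}
Subtract the equations $[\partial_{p_a}B',c_i(B')]=0$ and $[\partial_{p_a}B'',c_i(B'')]=0$, and reduce modulo $(p)^j$. This gives $[Z_\alpha,c_i(B)]=0$. The same operation on \eqref{key} gives $fZ_\alpha=G(c(B))\pi Z_\alpha$. This proves the second assertion, and the third follows by induction on $j$.
\end{proof}

For a smooth unfolding, define the Kodaira--Spencer map
\[
\kappa:\iota^*\Theta_{\tM}\to\cZ,\qquad\xi\mapsto d\tB(\xi).
\]
If the unfolding is tight, $\kappa$ takes values in $\sat$ by \eqref{satur} and \eqref{key}.

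\begin{lemma}\label{complete}
Let $\tB$ be a tight smooth unfolding such that $\kappa$ maps onto $\sat$. Then it induces all tight smooth and first order unfoldings. It is terminal among tight smooth unfoldings if and only if $\kappa$ is injective.
\end{lemma}

\begin{proof}
The first order case is the surjectivity of $\kappa$. Fix coordinates on $\tM$ and a tight unfolding $B'(t,p)$. Suppose that a map $\varphi$ extends $\iota$ and satisfies $\tB\circ\varphi\equiv B'$ modulo $(p)^j$. For $j=1$ we can take $\varphi(t,p)=\iota(t)$.

By Lemma \ref{compare}, the part of degree $j$ of $B'-\tB\circ\varphi$ has the form $\sum\kappa(\xi_\alpha)p^\alpha$. Adding $\sum\xi_\alpha p^\alpha$ to $\varphi$ gives a congruence modulo $(p)^{j+1}$. Repeating this, we obtain a formal solution $(\chi_\alpha)$ of
\[
\tB\Big(\varphi+\sum_{|\alpha|=j}p^\alpha\chi_\alpha\Big)=B'.
\]
Artin's theorem \cite{A} states that a system of analytic equations with a formal power series solution has a convergent one with the same constant term. So $B'$ is induced by a map congruent to $\varphi$ modulo $(p)^j$.

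The terms of lowest order in the difference of two inducing maps lie in $\ker\kappa$. Hence injectivity gives uniqueness. Conversely, let $0\ne\xi\in\ker\kappa$. Apply the above to $B'(t,p)=B(t)$ with $\varphi=\iota+p\xi$ and $j=2$. This gives an inducing map different from $(t,p)\mapsto\iota(t)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{smooth}$]
Lemma \ref{complete} applies to a flow unfolding for generators of $\cA$. This proves the first assertion.

Suppose that $\mathcal C$ is injective with free cokernel. A flow unfolding for lifts of a basis of the cokernel has $\kappa$ bijective onto $\cA$, so it is terminal. Conversely, a terminal object induces all flow unfoldings. Hence its map $\kappa$ is onto $\cA$, and it is injective by Lemma \ref{complete}. Then $\mathcal C$ is injective, and its cokernel is the normal bundle of $M$ in $\tM$.
\end{proof}

\subsubsection{Extension across the divisor $f=0$}

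Put $M^\circ:=\{f\ne0\}$ in a representative of $M$. Let $B_1(t,y)$ be a flow unfolding for $Q_1(c(B)),\dots,Q_n(c(B))$. The map $(t,y)\mapsto(t,\pi B_1-\pi B)$ has Jacobian $f(t)$ at $(t,0)$, so it can be inverted along $M^\circ\times\{0\}$. We obtain an integrable map $\beta(t,v)$ on a neighbourhood of $M^\circ\times\{0\}$ in $M^\circ\times\C^n$ such that
\[
\beta(t,0)=B(t),\qquad\pi\beta(t,v)=\pi B(t)+v .
\]
It is a tight unfolding at each point of $M^\circ$.

We treat two cases together. In the first, $B'(t,p)$ is a tight smooth unfolding and $\mathfrak a:=0$. In the second, $B'=B+pZ$ with $Z\in\sat$ and $\mathfrak a:=(p^2)$. Put
\[
\delta:=\pi B'-\pi B,\qquad h:=F(c(B')).
\]
For $t\in M^\circ$ close to $0$, we have
\begin{equation}\label{leaf}
B'\equiv\beta(t,\delta)\mod\mathfrak a\qquad\text{near }(t,0).
\end{equation}
In the first case this is Lemma \ref{compare}. In the second it follows from \eqref{satur}, because $\partial_v\beta(t,0)=f^{-1}G(c(B))$ by \eqref{key}.

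\begin{lemma}\label{tube}
There is a holomorphic germ $\Phi(t,p,y)$ at the origin, with $y\in\C^n$, such that $\Phi(t,p,0)=B'$ and
\[
\Phi\equiv\beta(t,\delta+h^3y)\mod\mathfrak a
\]
near $(t,0,0)$ for every $t\in M^\circ$ close to $0$.
\end{lemma}

\begin{proof}
Put $\Psi:=\beta(t,\delta+\tau h^3y)$. At each point of $M^\circ$ this is a tight unfolding with parameters $(p,y,\tau)$. By \eqref{key} it satisfies
\begin{equation}\label{tau}
F(c(\Psi))\,\partial_\tau\Psi=h^3G(c(\Psi))y .
\end{equation}

We solve this equation at the origin by a map of the form $B'+h^2Y$. We have
\begin{align*}
c_0(B'+h^2Y)&=c_0(B')+h^2D_0Y,\\
c_i(B'+h^2Y)&=c_i(B')+h\big(2(\partial_ih)Y+h\,\partial_iY\big)\qquad(i\ge1).
\end{align*}
Hence $F(c(B'+h^2Y))=h(1+R)$, where $R$ is a polynomial in $Y,\partial_1Y,\dots,\partial_mY$ with holomorphic coefficients and no constant term. So $B'+h^2Y$ solves \eqref{tau} if
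\[
\partial_\tau Y=(1+R)^{-1}G(c(B'+h^2Y))\,y,\qquad Y|_{\tau=0}=0 .
\]
By the Cauchy--Kovalevski theorem this problem has a holomorphic solution for small $(t,p,y)$ and $|\tau|<2\tau_0$, for some $\tau_0>0$. By uniqueness, $Y=0$ when $y=0$.

Let $t\in M^\circ$. Near $(t,0,0,0)$, equation \eqref{tau} determines the Taylor coefficients in $\tau$ from the initial value. No differentiation in $p$ is involved. So \eqref{leaf} gives $B'+h^2Y\equiv\Psi$ modulo $\mathfrak a$ there. Both sides are holomorphic near $\{(t,0,0)\}\times\{|\tau|<2\tau_0\}$, so the congruence persists along this disc. Put $\Phi:=B'+h^2Y(t,p,y/\tau_0,\tau_0)$.
\end{proof}

\subsubsection{Construction of the base}\label{base}

\begin{proof}[Proof of Theorem $\ref{main}$]
If $f(0)\ne0$, the unfolding $\beta$ has the required property by \eqref{leaf}. In this case we put $J:=0$.

Assume that $f(0)=0$. Choose linear coordinates $(x,t')$ on $M$ and $\rho>0$ such that $f(x,0)\ne0$ for $0<|x|<\rho$. Let $k$ be the order of $f(x,0)$ at $x=0$.

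\emph{Step 1: the space $\tM$.}
Let $(\Pi,0)$ be the germ of the affine space of tuples $z=(t',q,\sigma,y)$, where $y\in\C^n$ and
\[
q=x^k+\sum_{0\le j<k}q_jx^j\quad(q_j\in\C),\qquad
\sigma=\sum_{0\le j<3k}\sigma_jx^j\quad(\sigma_j\in\C^n).
\]
The map
\[
\Xi(x,z):=\beta\big((x,t'),\,\sigma(x)+q(x)^3y\big)
\]
is holomorphic and integrable near $\{0<|x|<\rho\}\times\{0\}$. Expand it in a Laurent series $\Xi=\sum_{j\in\mathbb Z}\Xi_j(z)x^j$. The germs $\Xi_j$ do not depend on the circle used to compute them.

Let $J\subset\cO_{\Pi,0}$ be the ideal generated by the entries of the $\Xi_j$ with $j<0$. It is proper, since $\Xi(x,0)=B(x,0)$. Let $(S,0)\subset(\Pi,0)$ be the subspace defined by $J$. Put
\[
\tM:=(\C_x\times S,0),\qquad\Xi^+:=\sum_{j\ge0}\Xi_jx^j,\qquad\tB:=\Xi^+|_{\tM}.
\]
The map $\Xi^+$ is holomorphic near $\{|x|<\rho\}\times\{0\}$.

\emph{Step 2: integrability.}
Let $\mathfrak m$ be the maximal ideal of $\cO_{S,0}$. Modulo $\mathfrak m^N$, the map $\Xi$ is a holomorphic function on the punctured disc with values in a finite-dimensional space. Its negative Laurent coefficients vanish, so it equals $\Xi^+$. Krull's intersection theorem gives
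\begin{equation}\label{agree}
\Xi^+=\Xi\quad\text{on }(\C\times S,(x,0))\quad\text{for }0<|x|<\rho .
\end{equation}
Consider the forms on $\C\times S$ obtained by substituting $\Xi^+$ into \eqref{int}. Modulo $\mathfrak m^N$, they are holomorphic functions on $\{|x|<\rho\}$ with values in the finite-dimensional space
\[
\End H\otimes\big(\Omega^\bullet_{S,0}\oplus dx\wedge\Omega^\bullet_{S,0}\big)\big/\mathfrak m^N .
\]
By \eqref{agree} they vanish for $x\ne0$, and hence on the whole disc. Krull's theorem now shows that $\tB$ is integrable.

\emph{Step 3: tight unfoldings are induced.}
Let $B',\mathfrak a,\delta,h,\Phi$ be as in Lemma \ref{tube}. We have $h|_{p=0}=f$ and $\delta|_{p=0}=0$. Weierstrass preparation and division in $x$ give
\[
h=uq,\qquad\delta=\sigma+q^3\eta .
\]
Here $u$ is a unit, and $q,\sigma$ are polynomials as in Step 1 whose coefficients are functions of $(t',p)$. Both $\sigma$ and $\eta$ vanish at $p=0$. Near $\{|x|=\rho'\}\times\{0\}$, for small $\rho'>0$, Lemma \ref{tube} gives
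\begin{equation}\label{nopole}
\Xi(x,t',q,\sigma,y)=\beta\big(t,\delta+q^3(y-\eta)\big)
\equiv\Phi\big(t,p,u^{-3}(y-\eta)\big)\mod\mathfrak a .
\end{equation}
The right hand side is holomorphic at the origin. Hence $\Xi_j(t',q,\sigma,y)\equiv0$ modulo $\mathfrak a$ for $j<0$, identically in $y$. Also, \eqref{nopole} holds at the origin with $\Xi^+$ in place of $\Xi$ and the middle term omitted.

Now substitute $y=\eta(t,p)$. On the subspace defined by $\mathfrak a$, the map
\[
\varphi(t,p):=(x,t',q,\sigma,\eta)
\]
takes values in $\tM$ and satisfies $\tB\circ\varphi=\Phi(t,p,0)=B'$.

For $B'=B$ this construction gives a map $\iota:M\to\tM$ with $\tB\circ\iota=B$. It is a section of the projection to $(x,t')$, and hence a closed embedding. For general $B'$ we have $\varphi|_{p=0}=\iota$. Thus $(\tM,\iota,\tB)$ is an unfolding which induces all tight ones.

\emph{Step 4: induced unfoldings are tight.}
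Take a smooth or first order unfolding induced by $\tB$. By \eqref{agree}, it is induced by $\beta$ near the point $(x,0)\in M^\circ$ for small $x\ne0$. So it is tight there. The spectral degree is constant on a connected representative, and the equation in \eqref{satur} extends by the identity theorem. Hence it is tight at $0$.
\end{proof}

\section{Application to mixed Frobenius manifolds}

We first relate the rank condition of Theorem \ref{main} to generic (GC). We then turn to mixed Frobenius extensions.

\subsection{The generic generation condition}

\begin{lemma}\label{eval}
A vector $\zeta\in H$ satisfies generic {\rm (GC)} if and only if the map $\cZ\to K$, $Z\mapsto Z\zeta$, is injective. In this case $\rk\cA=\rk\cZ=\dim H$.
\end{lemma}

\begin{proof}
If $Z\in\cZ$ kills $\zeta$, it kills $\cA\zeta$. So generic (GC) gives injectivity, and then $\dim H\le\rk\cA\le\rk\cZ\le\dim H$.

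For the converse we work at a general point of $M$. Let $A\subset\fs$ be a commutative unital algebra with $A\zeta\ne H$. It suffices to find a non-zero $X\in\fs$ which commutes with $A$ and kills $\zeta$. Choose a common eigenvector $\ell\in(H/A\zeta)^\vee$ of $A$, with character $\chi$. Let $k$ be minimal with $\ell(W_k)\ne0$.

If $\chi$ occurs in $W_{k-1}$, let $s\in W_{k-1}$ be a $\chi$-eigenvector. Otherwise write $\ell=g_k(\bar s,\cdot)$ on $\Gr_k^WH$. By self-adjointness, $\bar s$ is a $\chi$-eigenvector. Since $\chi$ does not occur in $W_{k-1}$, it lifts to a $\chi$-eigenvector $s\in W_k$.

In both cases $X(v):=\ell(v)s$ commutes with $A$, kills $\zeta$ and preserves $W$. On $\Gr^WH$ it is zero in the first case. In the second case it is the self-adjoint map $g_k(\bar s,\cdot)\bar s$. So $X\in\fs$.
\end{proof}

\begin{theorem}\label{criterion}
Consider the following conditions.
\begin{enumerate}
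\item[$(a)$] $\zeta$ satisfies generic {\rm (GC)}.
\item[$(b)$] $\cT$ has a versal unfolding.
\item[$(c)$] The elements of $\cZ$ commute with each other.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)$. If $\rk\cZ\zeta=\dim H$, the three conditions are equivalent.
\end{theorem}

\begin{proof}
Lemma \ref{eval} and Theorem \ref{main} give $(a)\Rightarrow(b)$.

Let $\tB$ be versal and $Z_1,Z_2\in\cZ$. Since the first order unfoldings are induced, $Z_i=\xi_i(\tB)$ for derivations $\xi_i:\cO_{\tM,0}\to\cO$. Evaluating $d\tB\wedge d\tB=0$ on $(\xi_1,\xi_2)$ gives $[Z_1,Z_2]=0$.

Under $(c)$, an element of $\cZ$ which kills $\zeta$ kills $\cZ\zeta$. If this module has full rank, the element is zero. Lemma \ref{eval} then gives $(a)$.
\end{proof}

\begin{remark}
For the restriction of a mixed Frobenius manifold, the multiplication operators lie in $\cZ$. So $\cZ\zeta=K$ for the unit $\zeta$.

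Suppose instead that $\cA$ is semisimple at a general point. Its centralizer there is the direct sum of the analogues of $\fs$ for the common eigenspaces. Choose $\zeta$ with a non-zero component in the top graded piece of each eigenspace. Then again $\rk\cZ\zeta=\dim H$.
\end{remark}

\subsection{Construction theorems}

From now on in this section, $\zeta$ satisfies (IC) and (EC)$_d$. We use the following consequence of \cite[Propositions 2.19 and 2.20]{Sh}. Mixed Frobenius extensions of $(\cT,\zeta)$ are equivalent to smooth unfoldings for which
\[
\tB\zeta:(\tM,0)\to(H,0)
\]
is an isomorphism. The identification $\xi\mapsto-d\tB(\xi)\zeta$ of $\Theta_{\tM}$ with $H\otimes\cO_{\tM}$ sends $\mathcal I$ to $W$. Under it, the algebra $\widetilde\cA$ consists of the multiplication operators.

\subsubsection{Generation on a quotient}

\begin{theorem}[Construction theorem]\label{quotient}
Assume that the image $\bar\zeta$ of $\zeta$ satisfies {\rm (GC)} in $\cT/W_k$. A mixed Frobenius extension with $\mathcal I_k\circ\mathcal I_k=0$ exists if and only if
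\begin{equation}\label{ann}
a\in\cA,\quad a=0\text{ on }K/W_k\quad\Longrightarrow\quad a=0\text{ on }W_k .
\end{equation}
Such an extension is unique up to isomorphism.
\end{theorem}

\begin{proof}
In an extension, an element $a\in\cA$ which vanishes on $K/W_k$ is the multiplication by a section of $\mathcal I_k|_M$. So \eqref{ann} is necessary. Assume that it holds.

For an endomorphism $X$ preserving $W_k$, let $X^\flat$ be the induced endomorphism of $W_k\oplus H/W_k$. The map $B^\flat$ describes the mixed trTLEP-structure $W_k\oplus\cT/W_k$. Let $\cA^\flat$ be its algebra. By (GC) on the quotient and \eqref{ann}, the map
\begin{equation}\label{flat}
\cA^\flat\to K/W_k,\qquad a\mapsto a\bar\zeta,
\end{equation}
is bijective. So $B^\flat$ has spectral degree $\dim H/W_k$. For a mixed Frobenius extension $\tB$, the algebra of $\tB^\flat$ is
\[
\Theta_{\tM}/\{a\in\mathcal I_k\mid a\circ\mathcal I_k=0\}.
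\]
Hence $\mathcal I_k\circ\mathcal I_k=0$ if and only if $\tB^\flat$ is a tight unfolding of $B^\flat$.

\emph{Existence.}
Let $(v_j)$ be a basis of $W_kH$. By \eqref{flat}, the formula $a\bar\zeta\mapsto av_j$ defines an $\cA$-linear map $K/W_k\to W_k$. Regard it as an endomorphism $Z_j$ of $K$. It vanishes on $\Gr^WK$, so $Z_j\in\cZ$. Put $B_1:=B+\sum y_jZ_j$.

The space $\Hom(H/W_k,W_k)$ is stable under $D_0$, and the product of any two of its elements is zero. Hence the $Z_j$ commute with each other and with the $c_i(B_1)$. By \eqref{var}, $B_1$ is integrable. Since $Z_j\zeta=v_j$, the vector $\zeta$ satisfies (GC) for $B_1$.

We can therefore choose a flow unfolding $B_2$ of $B_1$ such that $B_2\zeta$ is a submersion. The map $B_2^\flat$ is obtained from $B_1^\flat=B^\flat$ by the same flow equations. So it is tight by Lemma \ref{flow}. By (IC), the base of $B_2$ has a submanifold $\tM\supset M$ on which $B_2\zeta$ is an isomorphism. The restriction of $B_2$ to $\tM$ is the required extension.

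\emph{Uniqueness.}
Let $B'$ and $B''$ be two such extensions. Identify their bases so that $B'\zeta=B''\zeta$, and write the common base as $M\times\C^l$. Suppose that $B'\ne B''$, and let $Z$ be a non-zero coefficient of lowest order in $p$ of $B'-B''$. Then $Z\zeta=0$.

By Lemma \ref{compare}, $Z\in\cZ$, and $Z^\flat$ lies in the saturation of $\cA^\flat$. Since \eqref{flat} is injective, $Z^\flat=0$. Thus $Z$ kills $W_k+\cA\zeta=K$, a contradiction.
\end{proof}

\begin{example}
Take a graded polarized variation of mixed Hodge structure of Hodge--Tate type with weights among $0,2,4,6$. Suppose that $F^3$ has rank one and that the Higgs field gives an isomorphism $\Theta_M\otimes F^3\to\Gr^2_F$.

After a choice of an opposite filtration, the Rees construction of \cite[\S3.1]{Sh} gives a structure with $K=\Gr_F$ and $\mathcal U=0$. A flat generator $\zeta$ of $\Gr_F^3$ satisfies (IC) and (EC)$_6$, and it generates $K/W_2$. An element of $\cA$ which vanishes on $K/W_2$ lowers the Hodge degree by at least two, so it kills $W_2$.

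Thus there is a unique mixed Frobenius extension with $\mathcal I_2\circ\mathcal I_2=0$. Unlike \cite[Theorem 1.2]{Sh}, this requires no generation of $\Gr^1_F$ or $\Gr_F^0$. For pure variations of low weight, compare \cite{FP}.
\end{example}

\subsubsection{Generation at a general point}

Under generic (GC) we may take $\C^n=H$ and $\pi X=X\zeta$ in \S\ref{comparison}. Write $\beta=\sum\beta_\alpha(t)v^\alpha$. Equation \eqref{key} computes the coefficients $\beta_\alpha\in\fs\otimes\cO[1/f]$ recursively from $B$.

\begin{theorem}\label{frob}
\begin{enumerate}
\item[$1.$] A mixed Frobenius extension is a versal unfolding if and only if $\zeta$ satisfies generic {\rm (GC)}. It is then universal, and it is the only extension up to isomorphism.
\item[$2.$] Assume generic {\rm (GC)}. The following are equivalent: a mixed Frobenius extension exists; all $\beta_\alpha$ are holomorphic at $0$; the ideal $J$ of \S\ref{base} is zero.
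\end{enumerate}
\end{theorem}

\begin{proof}
For an extension, the map $\xi\mapsto\kappa(\xi)\zeta$ is a bijection onto $K$. So $\kappa$ is injective, and it maps onto $\cZ$ if and only if $Z\mapsto Z\zeta$ is injective on $\cZ$. Part 1 now follows from Lemma \ref{eval}, Remark \ref{semi} and Lemma \ref{complete}.

Let $\tB$ be an extension, and put $\psi:=\tB\zeta$. By Lemma \ref{compare}, $\beta(t,v)=\tB(\psi^{-1}(B(t)\zeta+v))$. So all $\beta_\alpha$ are holomorphic at $0$. If the latter holds, every Taylor coefficient of $\Xi$ in $z$ is holomorphic at $x=0$. Hence $J=0$.

Finally, suppose that $J=0$. Then $\beta$ extends to an integrable germ on $(M\times H,0)$. This is clear if $f(0)\ne0$. Otherwise restrict $\Xi^+$ to $q=x^k$, $y=0$ and constant $\sigma=v$. The extended map satisfies $\beta\zeta=B\zeta+v$. Let $H'$ be a complement of the image of $T_0M$ in $H$. By (IC), the restriction of $\beta$ to $M\times H'$ is a mixed Frobenius extension.
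\end{proof}

\section{Sharpness of the unfolding theorem}\label{sharp}

We show that generic (GC) gives neither a smooth base nor unique inducing maps in Theorem \ref{main}.

Let $H$ have a basis $e_0,e_1,e_2,e_3$ of weights $4,2,2,0$, orthonormal on the graded pieces. Put $V=\operatorname{diag}(2,1,1,0)$, $U_0=0$ and $\zeta=e_0$. Write $E_{ij}$ for the matrix units, and consider
\[
\mathbf B=\begin{pmatrix}a&0&0&0\\ z_0&a&0&0\\ z_1&0&a&0\\ b&z_3&-3z_2&a\end{pmatrix}\in\fs .
\]
The matrix $D_0\mathbf B=-a+bE_{30}$ commutes with $d\mathbf B$, and
\[
d\mathbf B\wedge d\mathbf B=(dz_3\wedge dz_0-3\,dz_2\wedge dz_1)E_{30}.
\]
This form vanishes under each of the following substitutions:
\begin{align*}
N_1&=(\C^4,0)\ni(a,b,w,s),& z_i&=ws^i,\\
N_2&=(\C^5,0)\ni(a,b,w,x,y),& z_i&=wx^{3-i}y^i .
\end{align*}
Let $\cT$ be the structure on $M=(\C^2,0)$ given by
\[
a=t_1,\qquad b=t_2,\qquad z_i=t_1^4t_2^i .
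\]
Then $N_1$ is an unfolding of $\cT$ via $(w,s)=(t_1^4,t_2)$, and $N_2$ is one via $(w,x,y)=(t_1,t_1,t_1t_2)$.

\begin{proposition}
The vector $\zeta$ satisfies {\rm (IC)}, {\rm (EC)}$_4$ and generic {\rm (GC)}. Nevertheless, the following hold.
\begin{enumerate}
\item[$1.$] No smooth unfolding induces both $N_1$ and $N_2$. In particular, $(\cT,\zeta)$ has no mixed Frobenius extension.
\item[$2.$] No unfolding, smooth or singular, induces every smooth unfolding by a unique map.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $V\zeta=2\zeta$ and
\[
c_0\zeta=-t_1e_0+t_2e_3,\qquad c_1\zeta=e_0+4t_1^3(e_1+t_2e_2),\qquad c_2\zeta=t_1^4e_2+e_3 .
\]
So (IC) and (EC)$_4$ hold, and (GC) holds where $t_1t_2\ne0$.

Suppose that a smooth unfolding $\tB$ on $\tM$ induces $N_1$ and $N_2$. Define functions on $\tM$ by $z_0:=\tB_{10}$, $z_1:=\tB_{20}$ and $z_2:=-\tB_{32}/3$. At a point $t\in M$ with $t_1t_2\ne0$, the map $\mathbf B\zeta=(a,w,ws,b)$ is a local isomorphism on $N_1$. So $N_1$ is universal at $t$ by Theorem \ref{frob}. Hence $z_0z_2=z_1^2$ near $\iota(t)$, and therefore on $\tM$.

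The function $z_0$ pulls back to the coordinate $w$ on $N_1$, so $dz_0(0)\ne0$. Thus $z_0$ is prime in $\cO_{\tM,0}$, and it divides $z_1$. Pulling back to $N_2$, we find that $wx^3$ divides $wx^2y$, which is false. A mixed Frobenius extension would be universal by Theorem \ref{frob}, so there is none. This proves part 1.

Suppose that $\tB$ on $\tM$ induces every smooth unfolding by a unique map, and let $\varphi:N_2\to\tM$ induce $N_2$. Consider two maps $N_2\times(\C,0)\to N_2$, namely the projection and
\[
(a,b,w,x,y,p)\mapsto(a,b,e^{-3p}w,e^px,e^py).
\]
They induce the same unfolding, so their compositions with $\varphi$ are equal. Hence for each $g\in\cO_{\tM,0}$, the series $g\circ\varphi$ contains only monomials invariant under this action.

Neither $wx^3$ nor $wy^3$ is a product of two non-constant invariant monomials. So taking their coefficients in $g\circ\varphi$ defines Zariski tangent vectors $\xi_0,\xi_3\in T_0\tM$. We have $d\tB(\xi_0)=E_{10}$ and $d\tB(\xi_3)=E_{31}$. These matrices do not commute, which contradicts $d\tB\wedge d\tB=0$.
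\end{proof}

\end{document}
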